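\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\B}{\mathsf B}
\newcommand{\Tp}{\mathsf T}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Exact Likelihood Asymptotics for Seasonal Count Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Count series with prescribed seasonal marginal distributions can be built by transforming a latent Gaussian process. These models are fitted by maximum likelihood, but asymptotic normality of the estimator has remained a conjecture. This paper develops the large sample theory. The latent process may be periodic, need not be Markov, and may have any fractional exponents in $(-1/2,1/2)$. The exact likelihood is shown to be locally asymptotically normal, and the null space of its information matrix is identified. The estimator is strongly consistent. It is asymptotically normal and efficient whenever the information is nonsingular; otherwise, no estimator attains the root-$n$ rate locally uniformly. The main tool is a central limit theorem for a Gaussian series conditioned on its counts.
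\end{abstract}

\section{Introduction}

Gaussian transformations are now a standard way to model correlated counts (Masarotto and Varin, 2012; Jia et al., 2023). Kong and Lund (2023) developed the seasonal model
\begin{equation}\label{model}
X_{lT+\nu}=F_\nu^{-1}(\Phi(Z_{lT+\nu})),\qquad \nu\in\{1,\ldots,T\},
\end{equation}
where $T$ is a known period, $F_\nu$ is a count distribution, and $\{Z_t\}$ is a standardized Gaussian series. Their theoretical result, Proposition 3.1, states that the correlation of two counts has a positive derivative in the corresponding latent correlation. With known marginals, a pair of counts therefore carries information about that correlation. Their inference, however, uses the likelihood of the whole series with unknown marginals, and rests on an asymptotic normality that they expect but do not prove. Jia et al.\ (2023) leave the same question open for stationary autoregressions.

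Our objective is to carry this positivity from one pair to the whole series and to prove the expected limit theorem. Theorem 4.1 below shows that the Fisher information per observation converges. The limit is positive in every direction that changes the model, with one explicit exception caused by long memory. Outside this exception, the exact maximum likelihood estimator (MLE) is asymptotically normal and efficient. The counts need not have any finite moments.

We next describe the closest earlier work. R\'asonyi (2016) proves consistency of the MLE for a rounded Gaussian AR(1) series. D\"uker, Lund and Pipiras (2023) obtain concentration bounds for estimators that invert the correlation link. Crawford et al.\ (2026) prove asymptotic normality of the Yule--Walker estimator for latent vector autoregressions. Norlyk (2026) treats Gaussian pseudo-likelihood under strong mixing and short memory. Neither of the last two methods uses the count likelihood. Hidden Markov theory gives consistency quite generally (Douc et al., 2011), and asymptotic normality under forgetting conditions suited to compact state spaces (Douc, Moulines and Ryd\'en, 2004). Fractional models have no finite-dimensional Markov state. We know of no earlier proof of asymptotic normality for the exact MLE in (\ref{model}) with general ARMA latent dynamics, let alone fractional ones.

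Several ideas are borrowed. Passing local asymptotic normality from complete to incomplete data follows Le Cam and Yang (1988). Our variance formula is a form of the representation of Helffer and Sj\"ostrand (1994), which Naddaf and Spencer (1997) used to prove central limit theorems. Averaging finite-block optimizers is reminiscent of Varadhan's (1993) nongradient method. The moment bound adapts Nourdin and Nualart (2020), and the final passage to the MLE follows Ibragimov and Has'minskii (1981).

Section 2 specifies the latent processes. Section 3 gives the conditional central limit theorem and a formula for the score. Section 4 states the main result, Section 5 applies it, and Section 6 notes what remains open. All proofs are in the Appendix.

\section{Periodic Time Series Background}

All parameters are collected in $\theta$, which ranges over an open set $O\subset\mathbb R^D$. The true value is $\theta_0$. Sample and block lengths are multiples of $T$. Frequency integrals are normalized to total mass one. Constants $c,C>0$ may change from line to line and are uniform for $\theta$ in compact sets.

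\head{Assumption 1.} {\it The series $\{Z_t\}$ is Gaussian with zero mean and unit variance. For some divisor $S$ of $T$, the vectors $(Z_{lS+1},\ldots,Z_{lS+S})'$ are stationary in $l$, with spectral density matrix
\[
f_\theta(\omega)=g_\theta(\omega)\Gamma_\theta(\omega),\qquad g_\theta(\omega)=\prod_j|e^{i\omega}-e^{i\omega_j}|^{-2d_j(\theta)}.
\]
The $\omega_j$ form a known, finite, symmetric set of frequencies, possibly empty. The exponents $d_j(\theta)\in(-1/2,1/2)$ are continuously differentiable and agree at opposite frequencies. The matrix $\Gamma_\theta(\omega)$ is positive definite, and $\Gamma_\theta(\omega)$ and $\nabla_\theta\Gamma_\theta(\omega)$ are jointly continuous.}

\head{Example 2.1.} Causal and invertible periodic ARMA (PARMA) series have $S=T$ and $g\equiv1$. Seasonal ARMA (SARMA) series have $S=1$ and $g\equiv1$. $\clubsuit$

\head{Example 2.2.} ARFIMA series with $|d|<1/2$ have $S=1$ and $\omega_1=0$. Gegenbauer and seasonal ARFIMA series have several $\omega_j$, and their exponents may differ in sign. With $B$ the backshift, applying $(1-B^T)^{-d}$ to a PARMA series and standardizing gives an example with $S=T$. $\clubsuit$

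\medskip
Put $\B=B^S$. Let $p_+$, $p_-$ and $p_*$ be the real monic polynomials with simple roots $e^{i\omega_j}$, taken over the $j$ with $d_j(\theta_0)>0$, the $j$ with $d_j(\theta_0)<0$, and all $j$, respectively. Write $\rho(s,t)=\E Z_sZ_t$. Let $\Tp_n(\kappa)$ be the $n\times n$ block Toeplitz matrix with $S\times S$ symbol $\kappa$, and set
\[
\Sigma_n=\Tp_n(f),\qquad Q_n=\Sigma_n^{-1},\qquad |w|_Q^2=w^*Q_nw.
\]
Since $cg\,\Id\le f\le Cg\,\Id$, the following standard facts hold.

\begin{itemize}
\item[(P1)] $Q_n\le\Tp_n(f^{-1})$. In particular, $Q_n(t,t)\le C$.
\item[(P2)] There is an integer $r\ge2$ with $\sup_s\sum_t|\rho(s,t)|^{r-1}\le C$. This is the Hausdorff--Young inequality, as $f$ is bounded in $L^p$ for some $p>1$. Also, $\rho(s,t)$ and $\nabla_\theta\rho(s,t)$ tend to zero as $|s-t|\to\infty$, locally uniformly in $\theta$.
\item[(P3)] Deleting whole $S$-blocks from either end of a linear form in $\{Z_t\}$ multiplies its variance by at most $C$. Hence linear forms in $\{Z_t\}_{t\le0}$ and $\{Z_t\}_{t>0}$ have correlation at most some $\varrho<1$. Indeed, the products of the averages of $g$ and $1/g$ over arcs are bounded. The theorem of Hunt, Muckenhoupt and Wheeden (1973) then bounds the projection onto nonnegative Fourier modes in $L^2(g)$.
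\item[(P4)] The Fej\'er kernel $K_N(s)\le C\min\{N,(Ns^2)^{-1}\}$ satisfies $(K_N*g^{\pm1})(\omega_j)\le CN^{\pm2d_j}$. Moreover, $K_N*g\le Cg$ at distance at least $1/N$ from the zeros of $g$.
\end{itemize}

\section{Methodology}

Let $\pi_{\theta,\nu}$ be the probability mass function of $F_\nu$.

\head{Assumption 2.} {\it The support of $\pi_{\theta,\nu}$ has at least two points and does not depend on $\theta$. Each $\pi_{\theta,\nu}(x)$ is continuously differentiable in $\theta$. For some $m>\max(D,2)$, the moments $\E_\theta|\nabla_\theta\log\pi_{\theta,\nu}(X_\nu)|^m$ are locally bounded.}

\medskip
For $t$ in season $\nu$, the finite numbers $c_{t,j}=\Phi^{-1}(F_\nu(j))$ are the {\it thresholds}. They divide the line into {\it cells}. Observing $\mathbf X=(X_1,\ldots,X_n)$ places $Z=(Z_1,\ldots,Z_n)$ in a box, that is, a product of cells.

\subsection{Properties of the Model}

Let $\tau$ advance time by $T$. A {\it local sum} is $M_n=\sum_l\tau^lq$, where $q$ is a fixed polynomial in finitely many $Z_t$. The sum runs over those translates that involve only $Z_1,\ldots,Z_n$.

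\head{Theorem 3.1.} {\it Fix $\theta=\theta_0$ and suppose that Assumption 1 holds. Let $M_n$ be a local sum with $\Var(M_n)=O(n)$, and put $Y_n=n^{-1/2}(M_n-\E[M_n|\mathbf X])$. Then $\E Y_n^2$ has a limit $V$, and for every real $\xi$,}
\[
\E\left|\E[e^{i\xi Y_n}|\mathbf X]-e^{-\xi^2V/2}\right|\longrightarrow0.
\]

The proof uses the convexity of boxes. It needs no forgetting property of the filter.

\subsection{Calculation and Properties of the Score}

Fix a direction $h\in\mathbb R^D$, and let a dot or $\partial_h$ denote the derivative along $h$. Let $H_k$ be the Hermite polynomials and $\phi$ the standard normal density. Norms and orthogonality of functions on the line refer to $\phi$.

View the marginal score $\dot\pi/\pi$ at time $t$ as a step function of $Z_t$. Its mean is zero, since Assumption 2 permits termwise differentiation of $\sum_x\pi(x)=1$. The $H_k$ are linearly independent on every interval. We may therefore choose smooth bumps inside one cell that are orthogonal to $H_0$ and dual to $H_1,\ldots,H_r$. Subtracting a combination of them gives a function $b_t$, periodic in $t$, that is orthogonal to $H_0,\ldots,H_r$ and has the same $\phi$-integral as the score over each cell. Locally in $\theta$, the bumps can be kept fixed. Then $b_t$ is bounded in $L^m$ and almost everywhere continuous in $\theta$, so it is continuous in $L^2$. Define
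\begin{equation}\label{stein}
v_t(z)=-\frac1{\phi(z)}\int_{-\infty}^zb_t(y)\phi(y)\,dy .
\end{equation}
Then $zv_t-v_t'=b_t$ and $v_t(c_{t,j})=-\dot c_{t,j}$.

For a vector field $w$ on $\mathbb R^n$, put $\delta(w)=\ip{w}{Q_nZ}-\operatorname{div}w$. With $v=(v_t(Z_t))_{t\le n}$, set
\[
R_n=R_n^c+\delta(v),\qquad R_n^c=\tfrac12\{Z'Q_n\dot\Sigma_nQ_nZ-\tr Q_n\dot\Sigma_n\}.
\]
Let $\Psi$ be smooth, with $\Psi$ and $\nabla\Psi$ of polynomial growth. Differentiate the Gaussian density and the faces of the box, and apply the divergence theorem to the face terms. This gives
\begin{equation}\label{deriv}
\partial_h\E_\theta[1_{\{\mathbf X=x\}}\Psi(Z)]=\E_\theta\big[1_{\{\mathbf X=x\}}\{\Psi R_n-\ip{\nabla\Psi}{v}\}\big].
\end{equation}
In particular, the likelihood $\LL_n$ satisfies $\partial_h\log\LL_n=\E_\theta[R_n|\mathbf X]$. Two lemmas control $R_n$.

\head{Lemma 3.2.} {\it Let $p\ge2$. Let $b_t\in L^p$ be any functions orthogonal to $H_0,\ldots,H_r$, and define $v_t$ by (\ref{stein}). For any linear forms $\ell_t$ in $Z$,}
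\[
\Big\|\sum_t\{v_t(Z_t)\ell_t-v_t'(Z_t)\E[\ell_tZ_t]\}\Big\|_p\le C_p\max_t\|b_t\|_p\Big(\sum_t\E\ell_t^2\Big)^{1/2}.
\]

Taking $\ell_t=a_tZ_t$ yields
\begin{equation}\label{mz}
\Big\|\sum_ta_tb_t(Z_t)\Big\|_p\le C_p|a|\max_t\|b_t\|_p .
\end{equation}

\head{Lemma 3.3.} {\it Under $\PP_\theta$, we have $\|R_n^c\|_m+\|\delta(v)\|_m\le C|h|\sqrt n$. For each $\epsilon>0$, there is a local sum $M_n$ such that, for every sequence $\theta_n\to\theta_0$,}
\[
\limsup_n n^{-1}\Var_{\theta_n}\{R_n(\theta_n)-M_n\}\le\epsilon .
\]

\section{Parameter Inference}

Let $\Theta\subset O$ be compact with $\theta_0$ in its interior, and let $\hat\theta_n$ be any maximizer of $\LL_n$ over $\Theta$. Put $\Delta_n=n^{-1/2}\nabla\log\LL_n(\theta_0)$. Let $\mathcal P$ be the finite-dimensional space of real sequences $\mu$ with $p_+(\B)\mu=0$. Thus $\mathcal P=\{0\}$ without long memory, while $\mathcal P$ consists of the constants for a long memory ARFIMA series. Call $\theta_0$ {\it identifiable} if no other point of $O$ has the same marginals and latent correlations.

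\head{Theorem 4.1.} {\it Suppose that Assumptions 1 and 2 hold.
\begin{itemize}
\item[(a)] The matrices $\Var(\Delta_n)$ converge to a limit $\I$, and $\Delta_n\Rightarrow\mathcal N(0,\I)$. Uniformly for $u$ in compact sets,
\[
\log\frac{\LL_n(\theta_0+u/\sqrt n)}{\LL_n(\theta_0)}=u'\Delta_n-\tfrac12u'\I u+o_P(1).
\]
\item[(b)] We have $h'\I h=0$ if and only if $\partial_h\rho(s,t)=0$ for all $s,t$ and there is a $\mu\in\mathcal P$ with $\partial_hc_{t,j}=-\mu_t$ for all thresholds.
\item[(c)] If $\theta_0$ is identifiable, then $\hat\theta_n\to\theta_0$ almost surely. If $\I$ is also nonsingular, then
\[
\sqrt n(\hat\theta_n-\theta_0)=\I^{-1}\Delta_n+o_P(1)\Rightarrow\mathcal N(0,\I^{-1}).
\]
In this case, there is a $\gamma>0$ with $\PP(\sqrt n|\hat\theta_n-\theta_0|>x)\le Ce^{-cx^\gamma}$ for all $n$ and $x>0$.
\item[(d)] If $\I$ is singular, then for every $x>0$ there is a $u$ such that every estimator $\tilde\theta_n$ satisfies
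\[
\liminf_n\max_{\theta\in\{\theta_0,\,\theta_0+u/\sqrt n\}}\PP_\theta(\sqrt n|\tilde\theta_n-\theta|>x)\ge1/2.
\]
\end{itemize}}

Part (b) is the whole-series counterpart of Kong and Lund's Proposition 3.1. A change in any latent correlation contributes information of order $n$, and no simultaneous change in the marginals can cancel it. Information of this order is lost only for a shift in the latent mean at a long memory frequency.

By (a) and Le Cam's third lemma, the estimator in (c) is regular. It attains the bound in H\'ajek's convolution theorem, so it is efficient. The tail bound gives convergence of all moments. The uniform expansion also gives the usual chi-squared limit for $2\log\{\LL_n(\hat\theta_n)/\LL_n(\theta_0)\}$. It shows that the finite-difference Hessian of $-n^{-1}\log\LL_n$ at $\hat\theta_n$, with step $n^{-1/2}$, converges in probability to $\I$.

\section{Applications}

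\head{Example 5.1.} Assumption 2 holds at interior parameter values of the Poisson, negative binomial and generalized Poisson families. It also holds for every smooth family with a fixed finite support, such as the two-state Markov chain marginal of Kong and Lund (2023). For PARMA and SARMA latent series, $\mathcal P=\{0\}$. Hence $\I$ is nonsingular unless some direction $h\ne0$ leaves all marginals and latent correlations unchanged to first order. Theorem 4.1(c) thus proves the conjectured normality for every identifiable, nonredundant parametrization of these models. $\clubsuit$

\head{Example 5.2.} Take Poisson$(\lambda)$ marginals and a latent ARFIMA$(0,d,0)$ series, with both parameters unknown and $0<d<1/2$. The sample mean converges only at rate $n^{1/2-d}$. Here $\rho(t,t+1)=d/(1-d)$ has a nonzero derivative. The Gaussian tail formula gives
\[
-\partial_\lambda c_j=\frac{\pi(j)}{\phi(c_j)}\sim\frac{j}{\lambda\sqrt{2j\log j}}\longrightarrow\infty,
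\]
so the thresholds do not move by a common amount. By (b), $\I$ is nonsingular. The MLE of $\lambda$ therefore converges at rate $\sqrt n$ for every such $d$. With Bernoulli marginals there is only one threshold, and (d) rules out this rate for the success probability. $\clubsuit$

\section{Concluding Comments}

The exact likelihood in (\ref{model}) has classical asymptotics throughout the fractional range $|d_j|<1/2$, and Theorem 4.1 says exactly when the root-$n$ rate is available. Some questions are not settled here. When $\I$ is singular, we prove consistency but do not find the slower limit law. Unit roots, unknown singular frequencies and nonperiodic covariates are not covered. Finally, the results concern the exact likelihood, so the error of a particle approximation must be controlled separately.

\section{Appendix}

Matrix norms written $\|\cdot\|$ are Hilbert--Schmidt norms.

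\head{Proof of Lemma 3.2:} Write $Z_t=\ip{e_t}{\varepsilon}$ and $\ell_t=\ip{a_t}{\varepsilon}$, with $\varepsilon$ standard normal in $\mathbb R^n$. Form $y_t$ from $b_t$ by replacing each $H_k$ with $H_{k-r-1}$. We use two consequences of Meyer's inequalities (Nourdin and Nualart, 2020, Section 2). First, $\|y_t^{(j)}\|_p\le C\|b_t\|_p$ for $j\le r+1$. Second, the $(r+1)$-fold Gaussian divergence of a tensor field $U(\varepsilon)$ has $L^p$ norm at most $C\sum_{j\le r+1}\big\||\nabla^jU|\big\|_p$, with $C$ independent of $n$.

Since $zH_k-H_k'=H_{k+1}$, the sum in the lemma is that divergence for $U=\sum_ty_t(Z_t)\,e_t^{\otimes r}\otimes a_t$. By (P2),
\[
|\nabla^jU|^2=\sum_{s,t}y_s^{(j)}(Z_s)y_t^{(j)}(Z_t)\rho(s,t)^{r+j}\ip{a_s}{a_t}\le C\sum_ty_t^{(j)}(Z_t)^2|a_t|^2 .
\]
Minkowski's inequality in $L^{p/2}$ finishes the proof. $\square$

\head{Proof of Lemma 3.3:} We begin with $R_n^c$. The block symbol with rows $(f,\dot f)$ and $(\dot f,\dot ff^{-1}\dot f)$ is nonnegative definite. Taking a Schur complement gives $\dot\Sigma_nQ_n\dot\Sigma_n\le\Tp_n(\dot ff^{-1}\dot f)$. With (P1), this yields
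\[
\Var R_n^c=\tfrac12\tr\{(Q_n\dot\Sigma_n)^2\}\le\frac n{2S}\int K_{n/S}(s)\Xi_\theta(s),
\]
where $\Xi_\theta(s)=\int\tr\{f^{-1}(\omega+s)(\dot ff^{-1}\dot f)(\omega)\}$, integrated over $\omega$. The functions $\Xi_\theta$ are bounded in $L^1$. Their integrands are at most $g(\omega)/g(\omega+s)$ times a logarithmic factor that lies in every $L^p$ with $p<\infty$. For small $s$, this ratio is bounded in $L^p$ for some $p>1$, because $|(x+s)/x|^a\le1+|s/x|^a$ for $0\le a<1$. Thus $\Xi_\theta(s)$ is bounded for small $s$ and, by uniform integrability, continuous at $(\theta_0,0)$.

It follows that $\Var R_n^c\le C|h|^2n$. The $L^m$ bound follows because all moments of a centered Gaussian quadratic form are comparable. Also, along $\theta_n\to\theta_0$,
\[
\limsup n^{-1}\Var R_n^c\le\frac1{2S}\int\tr\{(f^{-1}\dot f)^2\},
\]
with the integral evaluated at $\theta_0$.

The series $\tilde Z=p_*(\B)Z$ has a spectral density that is jointly continuous in $(\theta,\omega)$. For a Hermitian trigonometric polynomial $a$ with real coefficients, $\frac12\ip{\tilde Z}{\Tp_n(a)\tilde Z}$ equals a local sum $M_n^c$ up to a bounded number of edge terms. Its variance and its covariance with $R_n^c$ satisfy
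\[
\frac{\Var M_n^c}n\to\frac1{2S}\int\tr\{(|p_*|^2af)^2\},\qquad
\frac{\Cov(R_n^c,M_n^c)}n=\frac{\partial_h\E M_n^c}n\to\frac1{2S}\int\tr(|p_*|^2a\dot f).
\]
Therefore
\[
\limsup n^{-1}\Var(R_n^c-M_n^c)\le C\int\big\||p_*|^{-2}f^{-1}\dot ff^{-1}-a\big\|^2|p_*|^4g^2 .
\]
The weight $|p_*|^4g^2$ is bounded and the integral is finite at $a=0$. By density of trigonometric polynomials, it can be made arbitrarily small.

For $\delta(v)$, apply Lemma 3.2 with $\ell_t=(Q_nZ)_t$. Here $\E\ell_tZ_t=1$ and $\E\ell_t^2=Q_n(t,t)\le C$, which gives the $L^m$ bound. The same lemma with $p=2$ lets us replace $b_t(\theta_n)$ by a truncated Hermite series of $b_t(\theta_0)$, at an arbitrarily small cost relative to $\sqrt n$. Call the resulting polynomial field $\tilde v$.

Next let $Q_\infty$ be the bi-infinite matrix with symbol $f^{-1}$. Choose finite linear forms $\tilde\ell_t=\sum_sa_{ts}Z_s$, periodic in $t$, whose coefficients approximate row $t$ of $Q_\infty(\theta_0)$ in $L^2(f_{\theta_0})$. Away from the edges, (P1) gives
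\[
\E_{\theta_n}(\ell_t-\tilde\ell_t)^2\le Q_\infty(\theta_n)(t,t)-2a_{tt}+\E_{\theta_n}\tilde\ell_t^2 .
\]
The right side converges to the squared approximation error. Lemma 3.2 now approximates $\delta(\tilde v)$ by $\sum_t\{\tilde v_t(Z_t)\tilde\ell_t-\tilde v_t'(Z_t)\E_{\theta_n}[\tilde\ell_tZ_t]\}$. Finally, $\tilde v_t'$ has Hermite rank at least $r-1$. By (P2), replacing $\E_{\theta_n}$ with $\E_{\theta_0}$ in this sum costs $o(\sqrt n)$ in $L^2$. What remains is a local sum, up to edge terms. $\square$

\head{Proof of Theorem 3.1:} Call a field $w$ on $\mathbb R^n$ {\it tangent} if it has three properties. It is smooth on each closed box. It and its first two derivatives are bounded, uniformly over the boxes. Lastly, $w_t=0$ on each face where $z_t$ is a threshold. Derivatives are taken within boxes. Put
\[
\mathcal E(w)=\E|w|_Q^2+\E\|\nabla w\|^2 .
\]
We will build a tangent field $W$, itself a sum of translates, for which $\delta(W)$ approximates $M_n-\E[M_n|\mathbf X]$.

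\medskip\noindent{\it Step 1: a variational formula.} For tangent $w$, integration by parts on each box gives
\begin{equation}\label{ibp}
\E[\Psi\delta(w)|\mathbf X]=\E[\ip{\nabla\Psi}{w}|\mathbf X].
\end{equation}
Take $\Psi=\delta(w)$, use $\partial_s\delta(w)=(Q_nw)_s+\delta(\partial_sw)$, and integrate by parts again. No face terms arise: on a face normal to coordinate $t$, we have $w_s\partial_sw_t=0$ for every $s$. Hence
\[
\E\delta(w)^2=\E|w|_Q^2+\E\tr\{(\nabla w)^2\}\le\mathcal E(w),
\]
with equality for gradient fields. Writing $V_n=\E Y_n^2$, we obtain
\begin{equation}\label{var}
\E\{Y_n-n^{-1/2}\delta(w)\}^2\le V_n-2n^{-1}\E\ip{\nabla M_n}{w}+n^{-1}\mathcal E(w).
\end{equation}

For fixed $n$, tangent gradient fields make the left side arbitrarily small. To see this, it suffices to work on one box, taking $w=0$ on all but finitely many boxes. A Gaussian measure restricted to a convex set satisfies a Poincar\'e inequality (Brascamp and Lieb, 1976). So there is a weak Neumann solution $\psi\in H^1$ of $\delta(\nabla\psi)=M_n-\E[M_n|\mathbf X]$.

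Let $\chi$ be a smooth $[0,1]$-valued cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R(z)=\prod_t\chi(z_t/R)$. For large $R$, the function $\chi_R\psi$ satisfies the Neumann condition, and
\[
\delta(\nabla(\chi_R\psi))=\chi_R\delta(\nabla\psi)-2\ip{\nabla\chi_R}{\nabla\psi}+\psi\,\delta(\nabla\chi_R).
\]
This converges to $\delta(\nabla\psi)$ in $L^2$, since $\nabla\chi_R$ and $\delta(\nabla\chi_R)$ are uniformly bounded and vanish on $[-R,R]^n$. On the part of the box within $[-4R,4R]^n$, the function $\chi_R\psi$ has a square integrable Neumann Laplacian. Its cosine series therefore converges in $H^2$. Multiplying partial sums by $\chi_{2R}$ and taking gradients gives the required fields.

Let $V=\limsup V_n<\infty$. Along a sequence of block lengths $k\to\infty$, we can now choose tangent fields $w=w^k$ on $\mathbb R^k$ with
\begin{equation}\label{blocks}
\frac{\E\ip{\nabla M_k}{w}}k\to V,\qquad\frac{\E|w|_Q^2}k\to V',\qquad\frac{\E\|\nabla w\|^2}k\to V'',\qquad V'+V''=V.
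\end{equation}

\medskip\noindent{\it Step 2: correcting for spectral zeros.} We construct tangent fields $w^\circ$ and $y$ with the following properties. The field $w^\circ$ satisfies the first limit in (\ref{blocks}), and has upper limits at most $V'$ and $V''$ in the other two. Moreover,
\begin{equation}\label{corr}
\mathcal E(y)=O(k),\qquad\E|y|^2=o(k),\qquad W^k:=w^\circ-y=p_-(\B)u^k,
\end{equation}
where $u^k$ is supported in $[1,k-S\deg p_-]$. If no $d_j$ is negative, take $w^\circ=w$ and $y=0$.

Otherwise, for each $j$ with $d_j<0$ and each $s\le S$, form the unit vector with entries $(k/S)^{-1/2}e^{il\omega_j}$ at positions $lS+s$ and zeros elsewhere. Denote these vectors by $e_a$, their exponents by $d_a$, and the matrix with these columns by $\mathsf E$. A vector has the form $p_-(\B)u$ in (\ref{corr}) exactly when $\mathsf E^*$ annihilates it. We have $\mathsf E^*\mathsf E=\Id+O(1/k)$. By (P1) and (P4),
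\begin{equation}\label{ea}
e_a^*\Sigma_ke_a\le Ck^{2d_a},\qquad|e_a|_Q^2\le Ck^{-2d_a}.
\end{equation}

Choose smooth $\beta_t$, periodic in $t$ and compactly supported inside a cell, with $\beta_t-1$ orthogonal to $H_0,\ldots,H_r$. Put $\beta=\operatorname{diag}(\beta_t(Z_t))$ and
\[
\mathsf H=k\|\mathsf E^*(\beta-\Id)\mathsf E\|^2+\sum_a|(\beta-\Id)e_a|_Q^2 .
\]
Apply (\ref{mz}) to the entries of the first matrix and to the coordinates of $Q_k^{1/2}(\beta-\Id)e_a$. Since $\tr Q_k=O(k)$, every moment of $\mathsf H$ is bounded in $k$.

Fix $\epsilon>0$ smaller than every $|d_a|$ and every $1/2-|d_a|$. Let $\eta$ be a smooth 1-Lipschitz map that multiplies each vector by a factor in $(0,1]$, fixes the ball of radius $k^3$, and is bounded by $2k^3$. Set
\[
w^\circ=\chi(\mathsf H/k^{2\epsilon})\,\eta(w).
\]
Clearly $|w^\circ|_Q\le|w|_Q$. Differentiating $\chi$ adds a term to $\nabla w^\circ$ that is bounded by a power of $k$. It is supported on $\{\mathsf H\ge k^{2\epsilon}\}$, whose probability decays faster than every power, so it is negligible. Since $\E|w|^2\le k\E|w|_Q^2\le Ck^2$, we have $\PP(w^\circ\ne w)=O(k^{-4})$. By H\"older's inequality, $\E\ip{\nabla M_k}{w}$ changes by $O(k^{1/2}\cdot k\cdot k^{-1})=o(k)$. Thus $w^\circ$ has the stated properties.

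On the support of $w^\circ$, we have $A:=\mathsf E^*\beta\mathsf E=\Id+O(k^{\epsilon-1/2})$. Define
\[
\alpha=A^{-1}\mathsf E^*w^\circ,\qquad y=\beta\mathsf E\alpha .
\]
The field $y$ is real, because the span of the $e_a$ is closed under conjugation. It is tangent, and $\mathsf E^*(w^\circ-y)=0$. By (\ref{ea}) and the choice of $\epsilon$, we have $|\alpha_a|\le Ck^{d_a}|w^\circ|_Q$. Therefore $\E|y|^2=o(k)$, and
\[
|y|_Q\le C\sum_a|\alpha_a|(k^{-d_a}+k^\epsilon)\le C|w^\circ|_Q .
\]
Finally, $\|\nabla A\|\le Ck^{-1/2}$, so the product rule gives $\|\nabla y\|\le C(|\alpha|+\|\nabla w^\circ\|)$. This proves (\ref{corr}).

\medskip\noindent{\it Step 3: averaging over translations.} Let $\mathbb H$ be the space of sequences $x=(x_t)_{t\in\mathbb Z}$ of square integrable functions of the latent series that satisfy $x_{t+T}=\tau x_t$. Give it the inner product $[x,x']=T^{-1}\sum_{t=1}^T\E x_tx_t'$, complexified when necessary. The operator $\B$ is unitary on $\mathbb H$; write $\sigma_x$ for its spectral measure at $x$. By uniform approximation with trigonometric polynomials, continuous $S\times S$ symbols $\kappa$ act boundedly and multiplicatively on $\mathbb H$, and
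\begin{equation}\label{toep}
n^{-1}\E\ip{x}{\Tp_n(\kappa)x}\to[x,\kappa x].
\end{equation}
Here and below, $x$ is restricted to $[1,n]$ inside $\ip\cdot\cdot$. Arrays such as $\nabla x$ are normed in the same way, with an additional sum over the differentiation index.

For a field $w$ on $[1,k]$, let $\bar w_t=(T/k)\sum_l\tau^l(w_{t-lT})$. This is an average of $k/T$ terms. Hence
\[
\|\bar w\|^2\le k^{-1}\E|w|^2,\qquad\|\nabla\bar w\|^2\le k^{-1}\E\|\nabla w\|^2,\qquad[x,\bar w]=k^{-1}\E\ip xw .
\]
In particular,
\begin{equation}\label{dual}
[x,\bar w]^2\le k^{-1}\E\ip{x}{\Sigma_kx}\cdot k^{-1}\E|w|_Q^2 .
\end{equation}

The scalar symbol $\varphi=p_-g^{-1/2}$ is continuous. We claim that $\zeta^k=\varphi\,\bar u^k$ is bounded in $\mathbb H$; that is, $\int|p_-|^2g^{-1}d\sigma_{\bar u^k}\le C$.

Put $N=2k/S$. By (P3), $\ip{x}{\Sigma_kx}$ is at most $C$ times the corresponding form on any window $[1-aS,2k-aS]$ with $0\le a<T/S$. Bounding $f$ by $Cg\,\Id$ and averaging over $a$ gives
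\[
k^{-1}\E\ip{x}{\Sigma_kx}\le C\int(K_N*g)\,d\sigma_x .
\]
Apply (\ref{dual}) to $W^k$ with $x=(K_N*g)^{-1}\bar W^k$. Since $\bar W^k=p_-\bar u^k$, we obtain $\int|p_-|^2(K_N*g)^{-1}d\sigma_{\bar u^k}\le C$. By (P4), this proves the claim outside arcs of radius $1/N$ about the zeros of $g$.

At a zero $z_j=e^{i\omega_j}$, write $p_-(z)=(z-z_j)p_j(z)$ and $u^{k,j}=p_j(\B)u^k$. Then
\[
u_t^{k,j}=-\sum_{l\ge0}z_j^{-l-1}W^k_{t-lS}.
\]
The same linear form in $Z$ has variance at most $Ck^{1+2d_j}$, by (P4). Hence $|u_t^{k,j}|^2\le Ck^{1+2d_j}|W^k|_Q^2$, and so
\[
\int|p_j|^2d\sigma_{\bar u^k}=\|\bar u^{k,j}\|^2\le Ck^{2+2d_j}.
\]
On the arc about $z_j$, we have $|p_-|^2g^{-1}\le Ck^{-2-2d_j}|p_j|^2$. The claim follows.

\medskip\noindent{\it Step 4: the weak limit.} Pass to a subsequence along which $\zeta^k\to\zeta$ and $\nabla\bar W^k\to\mathsf D$ weakly. We show that
\begin{equation}\label{lsc}
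[\zeta,\Gamma^{-1}\zeta]\le V',\qquad\|\mathsf D\|^2\le V''.
\end{equation}
For $x'\in\mathbb H$, put $x=p_+^*x'$ and $z=(p_+g^{1/2})^*x'$, where stars denote adjoints on $\mathbb H$. Then $[x,\bar W^k]=[z,\zeta^k]$. Truncation to $[1,k]$ commutes with $p_+^*$ except at a bounded number of sites. The symbol $|p_+|^2f$ is continuous, so (\ref{toep}) gives $k^{-1}\E\ip{x}{\Sigma_kx}\to[z,\Gamma z]$. Also $\bar y\to0$ in $\mathbb H$, by (\ref{corr}). Applying (\ref{dual}) to $w^\circ$ yields
\[
[z,\zeta]^2\le V'[z,\Gamma z].
\]
Both $p_+g^{1/2}$ and $\varphi$ vanish exactly at the $\omega_j$ with $d_j\ne0$. By the spectral theorem, the available $z$ are dense in the closure of the range of $\varphi$. This closure contains $\zeta$. It is invariant under $\Gamma^{-1}$, which commutes with scalar symbols. Letting $z\to\Gamma^{-1}\zeta$ proves the first inequality.

For the second, it suffices to show that the bounded sequence $\nabla\bar y$ converges weakly to zero. Let $\Psi$ be a smooth compactly supported function of finitely many coordinates, including $Z_s$, that vanishes when $Z_s$ is near a threshold. Such functions are dense in $L^2$. With $Q$ the precision matrix of a window containing all variables involved,
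\[
\E[\Psi\,\partial_s\bar y_t]=\E[\bar y_t\{\Psi(QZ)_s-\partial_s\Psi\}]\to0,
\]
by (P1) and $\bar y\to0$. This proves (\ref{lsc}).

\medskip\noindent{\it Step 5: conclusion.} Let $\mathsf G\in\mathbb H$ be the gradient of the formal sum $\sum_{l\in\mathbb Z}\tau^lq$. On $[1,k]$, it differs from $\nabla M_k$ at a bounded number of sites. Since $|W_t^k|\le|W^k|_Q$, (\ref{blocks}) and (\ref{corr}) give $[\mathsf G,\bar W^k]\to V$.

Fix $\epsilon\in(0,1)$. By Mazur's lemma, convex combinations of a tail of a weakly convergent sequence approximate its limit in norm. By (\ref{lsc}), there are finite convex combinations $\bar W=\sum\lambda_i\bar W^{k_i}$ and $\bar u=\sum\lambda_i\bar u^{k_i}$ with
\[
[\varphi\bar u,\Gamma^{-1}\varphi\bar u]+\|\nabla\bar W\|^2\le V+\epsilon,\qquad|[\mathsf G,\bar W]-V|\le\epsilon .
\]
For large $n$, form $W$ and $U$ from the same sums as $\bar W$ and $\bar u$, keeping only translated blocks that lie in $[1,n]$. Then $W$ is tangent and $W=p_-(\B)U$. These fields agree with $\bar W$ and $\bar u$ except at a bounded number of sites. By (P1),
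\[
|W|_Q^2\le\ip{U}{\Tp_n(|\varphi|^2\Gamma^{-1})U}.
\]
Hence (\ref{toep}) gives $\limsup n^{-1}\mathcal E(W)\le V+\epsilon$. The latent series has a spectral density, so it is ergodic under $\tau$. Therefore $n^{-1}\ip{\nabla M_n}{W}\to[\mathsf G,\bar W]$ in $L^1$. Now (\ref{var}) shows that $\liminf V_n\ge V-3\epsilon$ and
\[
\limsup\E\{Y_n-n^{-1/2}\delta(W)\}^2\le3\epsilon .
\]
In particular, $V_n\to V$.

For any $\psi_n(\mathbf X)$ bounded by one, put $\kappa_n(\xi)=\E[\psi_ne^{i\xi Y_n}]$. In $\kappa_n'(\xi)=i\E[\psi_nY_ne^{i\xi Y_n}]$, replace the factor $Y_n$ by $n^{-1/2}\delta(W)$ and use (\ref{ibp}). For bounded $\xi$, this gives
\[
\kappa_n'(\xi)=-\xi V\kappa_n(\xi)+O(\sqrt\epsilon)+o(1).
\]
Solve this equation and let $\epsilon\to0$. We obtain $\kappa_n(\xi)-e^{-\xi^2V/2}\E\psi_n\to0$ for every such sequence $\psi_n$, which is the assertion. $\square$

\head{Proof of Theorem 4.1(a):} Fix $h$, put $\theta_s=\theta_0+sh/\sqrt n$, and write $\E_s$ for expectation at $\theta_s$. Let $M_n$ come from Lemma 3.3. Uniformly for bounded $s$,
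\[
n^{-1/2}(\E_sM_n-\E_0M_n)\to sa_1,\qquad\E_s\big|n^{-1}\ip{\nabla M_n}{v(\theta_s)}-a_2\big|\to0,
\]
where $a_1=\lim n^{-1}\Cov_0(M_n,R_n^c)$ and $a_2=\lim n^{-1}\Cov_0(M_n,\delta(v))$. The first limit is differentiability of $\E_\theta q$. For the second, approximate $v_t(\theta_s)$ in $L^2$ by a fixed polynomial. Averages of local polynomials have vanishing variance, by Wick's formula and (P2). Gaussian integration by parts identifies the limit.

Let $\epsilon\to0$ in Lemma 3.3. By the Cauchy--Schwarz inequality, the constants $a_1$, $a_2$ and the constant $V$ of Theorem 3.1 converge. Keep the same names for their limits. Then
\[
J:=a_1+a_2=\lim n^{-1}\E_0R_n^2,\qquad V=\lim n^{-1}\E_0\Var_0(R_n|\mathbf X).
\]
Let $\epsilon$ decrease sufficiently slowly with $n$, and set $\Delta=n^{-1/2}(M_n-\E_0M_n)$. Uniformly for bounded $s$,
\begin{equation}\label{approx}
\E_s|n^{-1/2}R_n(\theta_s)-\Delta+sa_1|^2\to0,\qquad\E_s|n^{-1/2}\ip{\nabla\Delta}{v(\theta_s)}-a_2|\to0 .
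\end{equation}
Put $\Delta^X=\E_0[\Delta|\mathbf X]$, so that $\Delta^X-h'\Delta_n\to0$ in $L^2$. By $L^2$ approximation, the conclusion of Theorem 3.1 holds for $\Delta-\Delta^X$.

Fix a real $\sigma$ and a smooth compactly supported $\chi$ with values in $[0,1]$. Define
\[
\Psi_s(y)=\chi(y+sa_2)\exp\{(\sigma-s)(y+sa_2)-(\sigma^2-s^2)J/2\}.
\]
Then $\partial_s\Psi_s=a_2\Psi_s'-(y-sa_1)\Psi_s$. For $|\psi(\mathbf X)|\le1$, (\ref{deriv}) shows that the derivative of $\E_s[\psi\Psi_s(\Delta)]$ in $s$ is
\[
\E_s\Big[\psi\Psi_s(\Delta)\{n^{-1/2}R_n-\Delta+sa_1\}+\psi\Psi_s'(\Delta)\{a_2-n^{-1/2}\ip{\nabla\Delta}{v}\}\Big].
\]
By (\ref{approx}), this tends to zero uniformly in $\psi$ and in bounded $s$. Integrate from $0$ to $\sigma$, and write $\Lambda_n(u)=\LL_n(\theta_0+u/\sqrt n)/\LL_n(\theta_0)$. We obtain
\begin{equation}\label{tilt}
\E_0\Big|\Lambda_n(\sigma h)-\E_0[\chi(\Delta)e^{\sigma\Delta-\sigma^2J/2}|\mathbf X]\Big|\le\PP_\sigma\{\chi(\Delta+\sigma a_2)\ne1\}+o(1).
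\end{equation}
By (\ref{approx}) and Lemma 3.3, $\Delta$ is tight under both laws. The right side is thus arbitrarily small when $\chi=1$ on a long enough interval.

Since $\E_0\Lambda_n=1$, letting $\chi\uparrow1$ shows that every weak limit of $\Delta$ under $\PP_0$ has moment generating function $e^{\sigma^2J/2}$. Hence $\Delta\Rightarrow\mathcal N(0,J)$. Theorem 3.1 gives
\[
\E_0e^{i\xi\Delta}=e^{-\xi^2V/2}\E_0e^{i\xi\Delta^X}+o(1),
\]
so $\Delta^X\Rightarrow\mathcal N(0,J-V)$. By Fourier inversion, the same theorem lets us compute the conditional expectation in (\ref{tilt}), up to $o(1)$ in $L^1$, as if $\Delta$ were $\mathcal N(\Delta^X,V)$. Letting $\chi\uparrow1$ yields
\[
\Lambda_n(\sigma h)=\exp\{\sigma\Delta^X-\sigma^2(J-V)/2\}+o_P(1).
\]
Also $\Var(h'\Delta_n)\to J-V$. Polarization and the Cram\'er--Wold device now give (a) for each fixed $u$.

For uniformity, Lemma 3.3 and conditional Jensen's inequality give
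\begin{equation}\label{sob}
\E_0|\nabla\Lambda_n^{1/m}(u)|^m=m^{-m}\E_\theta|n^{-1/2}\nabla\log\LL_n(\theta)|^m\le C,\qquad\theta=\theta_0+u/\sqrt n .
\end{equation}
Since $m>D$, Morrey's inequality makes $\Lambda_n^{1/m}$ tight in the uniform norm on each cube. The pointwise expansion is therefore locally uniform. $\square$

\head{Proof of Theorem 4.1(b):} Suppose that the stated condition holds. Then (\ref{deriv}) holds with the constant field $v=\mu$ and $R_n^c=0$. Hence
\[
\Var(h'\Delta_n)\le n^{-1}\ip{\mu}{Q_n\mu}\to0,
\]
by (P1) and (P4), because $\mu$ involves only frequencies with $d_j>0$.

Conversely, suppose that $h'\I h=0$. Let $\psi$ be a bounded function of finitely many counts. The Cram\'er--Rao inequality shows that
\begin{equation}\label{cr}
\Var\Big(\sum_{l=1}^N\tau^l\psi\Big)=O(N)\quad\text{implies}\quad\partial_h\E\psi=0 .
\end{equation}
Let $D_i(\psi)$ be the $i$th derivative of $\E\psi$ with respect to a shift $Z\mapsto Z+\mu$, $\mu\in\mathcal P$, at $\mu=0$. It is a symmetric linear functional on $\mathcal P^{\otimes i}$. We claim that the variance bound in (\ref{cr}) holds if $D_1(\psi)=\cdots=D_r(\psi)=0$.

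Expand $\psi$ in Wiener chaos on a long finite window. The part of order greater than $r$ has covariances bounded, at large lags, by a constant times the $(r+1)$st power of the largest correlation between the two windows (Arcones, 1994, Lemma 1). These are summable by (P2).

For $1\le i\le r$, the part of order $i$ is a Wick polynomial. Its coefficient tensor is $1/i!$ times the $i$th derivative of $\E\psi$ with respect to the latent mean, so it annihilates $\mathcal P^{\otimes i}$. On the window, the annihilator of $\mathcal P$ is spanned by the coefficient vectors of the forms $(p_+(\B)Z)_t$. This part is therefore a combination of Wick products, each having a factor $(p_+(\B)Z)_t$. The autocovariance of such a product is a sum of products of $i$ cross-covariances. All of these have integrable spectral densities. At least one has a bounded density, since $|p_+|g$ is bounded. The convolution of the densities is thus bounded, which proves the claim.

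The functional $\psi\mapsto\partial_h\E\psi$ therefore vanishes on the common kernel of finitely many linear functionals. So there are symmetric $\mu^{(i)}\in\mathcal P^{\otimes i}$ with
\begin{equation}\label{span}
\partial_h\E\psi=\sum_{i=1}^rD_i(\psi)[\mu^{(i)}]\qquad\text{for all }\psi .
\end{equation}
Suppose that the largest $i$ with $\mu^{(i)}\ne0$ is at least two. Let $c_t$ be the lowest threshold at time $t$. Let $\psi$ be the product of the indicators of $\{Z_{t_a}>c_{t_a}\}$, $a=1,\ldots,i$, each centered at $\theta_0$; these are functions of the counts. Send all gaps between the $t_a$ to infinity.

Now $\E\psi$ is smooth in the thresholds and correlations, and $\rho$ and $\dot\rho$ tend to zero by (P2). At zero correlation, a derivative in the thresholds vanishes unless every factor is differentiated. Thus (\ref{span}) reduces to
\[
i!\,\mu^{(i)}(t_1,\ldots,t_i)\prod_a\phi(c_{t_a})\to0 .
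\]
By Dirichlet's approximation theorem, there are integers $N\to\infty$ with $e^{\sqrt{-1}N\omega_j}\to1$ for all $j$. Along them, $\mu^{(i)}(t_1+NS,\ldots,t_i+iNS)\to\mu^{(i)}(t_1,\ldots,t_i)$ for any fixed $t_1,\ldots,t_i$. Hence $\mu^{(i)}=0$, a contradiction.

Only $\mu=\mu^{(1)}$ remains in (\ref{span}). Taking $\psi$ to be a single threshold indicator gives $\dot c_{t,j}=-\mu_t$. Next take the product of two indicators at times $s\ne t$. The threshold terms cancel, leaving
\[
\phi_2(c_s,c_t;\rho(s,t))\,\dot\rho(s,t)=0 .
\]
Here the bivariate normal density $\phi_2>0$ is the derivative of the orthant probability in the correlation (Plackett, 1954). It is the same positive quantity that is summed in Kong and Lund's Proposition 3.1. Hence $\dot\rho(s,t)=0$. $\square$

\head{Proof of Theorem 4.1(c):} Work in a compact neighborhood of $\Theta$ within $O$. Let $A_k(\theta)=\E_0\{\LL_k(\theta)/\LL_k(\theta_0)\}^{1/2}$. This affinity is continuous in $\theta$ and nonincreasing in $k$. The likelihood ratio test of $\theta_0$ against $\theta$ has both error probabilities at most $A_k(\theta)$. Conversely, a test with both errors at most $\epsilon$ forces $A_k(\theta)\le2\sqrt\epsilon$.

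Apply such a test to three consecutive blocks and take a majority vote. Nelson's (1973) inequality states that $\PP(E\cap E')\le\{\PP(E)\PP(E')\}^{1/(1+\varrho)}$ for events determined by two jointly Gaussian vectors whose linear forms have correlation at most $\varrho$. By (P3), the new errors are at most $3\epsilon^{2/(1+\varrho)}$. This is at most $\epsilon^\kappa$ for some $\kappa>1$, once $\epsilon$ is below a constant $\epsilon_0\in(0,1)$. Iterating $\lfloor\log_3(n/k)\rfloor$ times gives a $\gamma>0$ such that
\begin{equation}\label{amp}
A_k(\theta)\le\epsilon_0\quad\text{implies}\quad A_n(\theta)\le Ce^{-c(n/k)^\gamma}\ \text{for all }n .
\end{equation}

The law of the counts determines their marginals. Since $\phi_2>0$, it then determines the latent correlations. By identifiability, each $\theta\ne\theta_0$ gives an ergodic law different from that at $\theta_0$, and hence singular to it. Thus $A_k(\theta)\to0$. By compactness, a single $k$ serves in (\ref{amp}) for all $\theta$ outside any given neighborhood of $\theta_0$.

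For a unit cube $K$, a nonnegative function $y$, and $0<\eta\le1$, Morrey's inequality gives
\[
\sup_Ky\le C\eta^{-D}\int_Ky+C\eta^{1-D/m}\|\nabla y\|_{L^m(K)} .
\]
Take $y=\Lambda_n^{1/m}$ and $A=\sup_{u\in K}A_n(\theta_0+u/\sqrt n)$. Then $\E_0y\le A^{2/m}$. Using (\ref{sob}) and choosing $\eta=A^{1/(mD)}$, we get
\begin{equation}\label{cube}
\PP_0\Big(\sup_K\Lambda_n\ge1\Big)\le CA^c .
\end{equation}
Cover the rescaled parameter set by $O(n^{D/2})$ cubes. By (\ref{amp}), (\ref{cube}) and the Borel--Cantelli lemma, $\hat\theta_n\to\theta_0$ almost surely.

Now suppose that $\I$ is nonsingular. The variables $\Lambda_k^{1/2}$ are bounded in $L^2$. Part (a) therefore gives $A_k(\theta_0+u/\sqrt k)\to e^{-u'\I u/8}$, locally uniformly in $u$. Fix $L$ so that this limit is below $\epsilon_0/2$ for $|u|\ge L$. For $\theta\ne\theta_0$ near $\theta_0$, let $k$ be the least multiple of $T$ with $\sqrt k|\theta-\theta_0|\ge L$. Then $A_k(\theta)\le\epsilon_0$ and $k\le C|\theta-\theta_0|^{-2}$. Together with the fixed $k$ for distant $\theta$, (\ref{amp}) yields
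\[
A_n(\theta_0+u/\sqrt n)\le Ce^{-c|u|^{2\gamma}} .
\]
Summing (\ref{cube}) over the cubes that meet $\{|u|>x\}$ proves the tail bound. In particular, $\sqrt n(\hat\theta_n-\theta_0)$ is tight. The locally uniform expansion in (a) is strictly concave with maximizer $\I^{-1}\Delta_n$. Hence $\sqrt n(\hat\theta_n-\theta_0)=\I^{-1}\Delta_n+o_P(1)$. $\square$

\head{Proof of Theorem 4.1(d):} Choose $u$ with $\I u=0$ and $|u|>2x$. By (a), $\Lambda_n(u)\to1$ in probability. The two laws therefore merge in total variation. No estimate can lie within $x/\sqrt n$ of both parameter values, so the two error probabilities sum to at least $1-o(1)$. $\square$

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\it Ann. Probab.} 22.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\it J. Funct. Anal.} 22.

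Crawford, C. M., D\"uker, M.-C., Kim, Y., Pipiras, V., Fredrickson, B. L. and Fisher, Z. F. (2026). Analytic standard errors for latent Gaussian discrete-valued multivariate time series. arXiv:2607.02732.

Douc, R., Moulines, E., Olsson, J. and van Handel, R. (2011). Consistency of the maximum likelihood estimator for general hidden Markov models. {\it Ann. Statist.} 39.

Douc, R., Moulines, E. and Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. {\it Ann. Statist.} 32.

D\"uker, M.-C., Lund, R. and Pipiras, V. (2023). High-dimensional latent Gaussian count time series: concentration results for autocovariances and applications. arXiv:2301.00491.

Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. {\it J. Statist. Phys.} 74.

Hunt, R., Muckenhoupt, B. and Wheeden, R. (1973). Weighted norm inequalities for the conjugate function and Hilbert transform. {\it Trans. Amer. Math. Soc.} 176.

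Ibragimov, I. A. and Has'minskii, R. Z. (1981). {\it Statistical Estimation: Asymptotic Theory.} Springer.

Jia, Y., Kechagias, S., Livsey, J., Lund, R. and Pipiras, V. (2023). Latent Gaussian count time series. {\it J. Amer. Statist. Assoc.} 118.

Kong, J. and Lund, R. (2023). Seasonal count time series. {\it J. Time Series Anal.} 44. arXiv:2111.10757.

Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. {\it Ann. Statist.} 16.

Masarotto, G. and Varin, C. (2012). Gaussian copula marginal regression. {\it Electron. J. Stat.} 6.

Naddaf, A. and Spencer, T. (1997). On homogenization and scaling limit of some gradient perturbations of a massless free field. {\it Comm. Math. Phys.} 183.

Nelson, E. (1973). The free Markoff field. {\it J. Funct. Anal.} 12.

Norlyk, A. (2026). Gaussian quasi-maximum likelihood when the mean and the autocovariances share parameters. arXiv:2612.35247.

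Nourdin, I. and Nualart, D. (2020). The functional Breuer--Major theorem. {\it Probab. Theory Related Fields} 176. arXiv:1808.02378.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. {\it Biometrika} 41.

R\'asonyi, M. (2016). On the identification of random variables from quantized observations. arXiv:1608.04697.

Varadhan, S. R. S. (1993). Nonlinear diffusion limit for a system with nearest neighbor interactions II. In {\it Asymptotic Problems in Probability Theory}, Pitman Res. Notes Math. Ser. 283.
}

\end{document}
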